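# The condensate of a Fleming–Viot system with general killing rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Journel, Lelièvre and Reygner identified the limit of a large Fleming–Viot system with fast selection when the killing rates differ by $O(1)$. They conjectured a limit for general killing rates. On a finite state space, we determine the limit for arbitrary killing rates $\lambda\gg n\log n$, and more generally under a weaker local condition. The jump rates of the condensate solve an explicit nonlinear system. The result disproves the conjecture in three separate ways and exhibits transitions at $\lambda\asymp n^2,n^{4/3},n^{8/7},\dots$. The order $n\log n$ is sharp.

## 1. Introduction and results

### 1.1 The model

Let $D$ be a finite set with mutation rates $q(x,z)$, where $q(x,x)=0$ and $\sum_zq(x,z)\le Q$ for some $Q\ge1$. An *edge* is a pair with $q(x,z)>0$. The killing rates $\lambda_x>0$ depend arbitrarily on the number $n$ of particles.

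Particle $i$ sits at $x_i\in D$ and jumps with rates $q$. Write $\lambda_i=\lambda_{x_i}$. For each $j$, particle $i$ is replaced by a copy of $j$ at rate $\lambda_i/n$. This is the model of [1], with a factor $n/(n-1)$ absorbed into $\lambda$. Let $\pi_t$ be the empirical measure, and put
$$\underline\lambda=\min_x\lambda_x,\qquad \omega_x=\lambda_x/n,\qquad \gamma_{xz}=n(1-\lambda_z/\lambda_x).$$
Limits are taken as $n\to\infty$, possibly along a subsequence.

### 1.2 Previous results

Journel, Lelièvre and Reygner [1] found the limit of $\pi$ for fixed $n$ as $\underline\lambda\to\infty$. For growing $n$, their Theorem 3 assumes $\underline\lambda\gg n$ and $\sup|\lambda_x-\lambda_z|=O(1)$. It shows, for countable $D$ and with a rate, that $\pi_t\Rightarrow\delta_{Y_t}$, where $Y$ has rates $q$. To my knowledge this is the best previous result on the problem.

For general rates with $\underline\lambda\gg n$, they conjecture [1, §2.3.2] a limit with the following features.

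- **(C1)** From a non-instantaneous site, an edge with $\lambda_z/\lambda_x\to1$ is taken at rate $q(x,z)$.
- **(C2)** A site is left instantly exactly when it has an edge with $\lim\lambda_z/\lambda_x<1$.
- **(C3)** Such a site is left towards a neighbour of asymptotically minimal killing rate.

Several effects found below are known in special settings. Kimura's formula [10] describes two competing types, and Gillespie's rule [11] describes adaptive walks. Stochastic tunnelling along a chain of types is studied in [4, 5, 6]. For a neutral one-way chain, [2, 3] prove the tunnelling exponents and the Bessel ratio that appear in Corollary 3. For logistic models with fixed fitnesses, see [7, 8]; the logarithmic separation of time scales appears in [7]. We allow any mutation graph and any mixture of selection strengths.

### 1.3 The main theorem

For $\gamma\in\mathbb R$ and $\rho\ge0$, let $c_1=1$ and $c_{j+1}=\frac{\gamma j+\rho}{j(j+1)}c_j$. Define
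$$\Psi(\gamma,\rho)=\frac{\sum_{j\ge1}jc_j}{\sum_{j\ge1}c_j}.$$
In particular, with $I_0,I_1$ the modified Bessel functions,
$$\Psi(\gamma,0)=\frac{\gamma}{1-e^{-\gamma}},\qquad \Psi(0,\rho)=\sqrt\rho\,\frac{I_0(2\sqrt\rho)}{I_1(2\sqrt\rho)},\qquad\Psi(0,0)=1 .$$
Let $R$ be the unique nonnegative solution (Lemma 5) of
$$\boxed{R(x,z)=q(x,z)\,\Psi(\gamma_{xz},\rho_{xz}),\qquad \rho_{xz}=\frac{R(z)}{\omega_x},\qquad R(z)=\sum_wR(z,w).}\tag{1.1}$$
Our hypothesis is
$$n\log(2+R(x))=o(\lambda_x)\quad\text{for every }x\in D.\tag{H}$$
Let $\bar\gamma\le n$ be the maximum of $\gamma_{xz}^+$ over edges. Lemma 5 gives $R=O(1+\bar\gamma)$ when $\underline\lambda\ge n$. Hence (H) holds **for all killing rates with $\underline\lambda\gg n\log n$**. If $\bar\gamma$ is bounded, it holds whenever $\underline\lambda\gg n$.

Suppose that all the ratios $R(x,z)/(1+R(x))$ converge, which is always true along a subsequence. Call $x$ *fast* if $R(x)\to\infty$, and *slow* otherwise. Define a process $Y$ as follows.

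- From a slow site $x$, it jumps to $z$ at rate $\lim R(x,z)$.
- From a fast site $x$, it moves instantly to $z$ with probability $\lim R(x,z)/R(x)$.

The instantaneous moves contain no cycle (Lemma 7), so $Y$ is a Markov chain on the slow sites.

**Theorem 1.**

(i) *For all $n$, all killing rates and all initial conditions,*
$$\int_0^\infty e^{-t}\,\mathbb E\Big[1-\sum_x\pi_t(x)^2\Big]dt\le |D|(1+2Q)\,n/\underline\lambda .$$

(ii) *Assume (H) and the convergence of the ratios above. If $\pi_0=\delta_{x_0}$, then $\pi$ converges in law to $\delta_Y$, with $Y$ started from $x_0$. The convergence holds for finite-dimensional distributions at positive times, and in $L^1([0,T])$ for every $T$. For arbitrary initial conditions, every subsequence has a further subsequence along which the same holds for some initial law of $Y$.*

### 1.4 Consequences

**Corollary 2 (weak selection).** *Here $D$ may be countable. Let $\lambda_x=\Lambda(1+s_n(x)/n)$, where $\Lambda\gg n$ and the $s_n$ are uniformly bounded and converge pointwise to $s$. If $\pi_0=\delta_{x_0}$, the convergence in Theorem 1(ii) holds, and $Y$ has rates $q(x,z)\Psi(s(x)-s(z),0)$.*

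The killing rates of [1, Theorem 3] belong to the case $s=0$.

Next let $D$ be finite and $\lambda_x=\Lambda\ell(x)$, with $\ell>0$ fixed. An edge is *descending*, *flat* or *ascending* according to the sign of $\ell(z)-\ell(x)$. Let $d(x)\le\infty$ be the least number of flat edges leading from $x$ to a site that has a descending edge. Put $\vartheta_k=n\Lambda^{-1+2^{-k}}$ and $\vartheta_\infty=0$. For $d(x)<\infty$ define
$$c(x)=\begin{cases}\sum_zq(x,z)\,(1-\ell(z)/\ell(x))^+,&d(x)=0,\\[2pt] \sum_{z:\ \ell(z)=\ell(x),\ d(z)=d(x)-1}\ q(x,z)\sqrt{c(z)/\ell(x)},&d(x)\ge1.\end{cases}$$

**Corollary 3 (fixed landscape).** *Suppose $\Lambda\gg n\log n$ and each $\vartheta_k$ converges in $[0,\infty]$. Then Theorem 1(ii) applies, with the following limit.*

1. *A site $x$ is fast if and only if $\vartheta_{d(x)}\to\infty$. For $1\le d(x)=k<\infty$, this means $\Lambda\ll n^{2^k/(2^k-1)}$.*
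2. *A fast site $x$ moves to $z$ with probability proportional to the $z$-term of $c(x)$.*
3. *From a slow site $x$, ascending edges have rate $0$. A flat edge has rate $q(x,z)\Psi(0,\rho)$, where $\rho=\lim\vartheta_{d(z)+1}^2c(z)/\ell(x)$, and $\rho=0$ if $d(z)=\infty$.*

Thus **each of (C1)–(C3) is false**. Corollary 2 contradicts (C1) for every growth rate $\Lambda\gg n$. Item 2 contradicts (C3). For (C2), take the path $0\to1\to2$ with $\ell=(2,2,1)$ and $\Lambda=n^{3/2}$. Site $0$ is then left instantly.

**Proposition 4 (sharpness).** *Let $D=\{0,1,2\}$, with $q(0,1)=q(0,2)=1$ and no other edges. Let $\ell=(4,2,1)$ and $\pi_0=\delta_0$. If $\Lambda\sim cn\log n$ with $c>0$, then*
$$\limsup\int_0^\infty e^{-t}\,\mathbb E[1-\pi_t(2)]\,dt\le e^{-1/(48c)} .$$

The conclusion of Theorem 1(ii) would give the value $2/5$, so it fails for $c\le1/48$. The cause is competition between simultaneous mutants, known as clonal interference (see [9]). When $\underline\lambda\gg n$ but (H) fails, we prove condensation but do not identify the limit. We give no rate of convergence in (ii).

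**Method.** We follow the ancestral line of a sampled particle, in the spirit of the common ancestor process [12]. Balancing its jumps into and out of each site reduces the theorem to an estimate for the descendants of one mutant. We prove that estimate with explicit sub- and supermartingales.

Except in the proof of Theorem 1(i), we assume $\underline\lambda\gg n$ and take $n$ large. All estimates are uniform in the initial configuration.

## 2. The rates

The function $h_{\gamma,\rho}(y)=\sum c_j(1-y)^j/\sum c_j$ solves
$$(1-y)(h''+\gamma h')=\rho h,\qquad h(0)=1,\quad h(1)=0,\tag{2.1}$$
and $\Psi=-h'(0)$. For $\gamma=0$ this equation appears in [2]. The entire function $g(v)=\sum c_jv^j$ satisfies $g'(0)=1$ and $(e^{-\gamma v}g')'=\rho e^{-\gamma v}g/v$. Hence $g(1)>0$ and $h'<0$ on $[0,1]$. By continuity, both facts persist for slightly negative $\rho$.

Let $\psi(\gamma,\rho)=\frac12(\gamma+\sqrt{\gamma^2+4\rho})$, so that $\psi(\psi-\gamma)=\rho$. The function $\psi$ is $1$-Lipschitz in $\gamma$, and
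$$0\le\psi(\gamma,\rho+s)-\psi(\gamma,\rho)\le\min(\sqrt s,\ s/|\gamma|)\qquad(s\ge0).\tag{2.2}$$

**Lemma 5.**

(a) $\psi\le\Psi\le\psi+1\le1+\gamma^++\sqrt\rho$.

(b) If $\gamma\to-\infty$ and $\psi$ stays bounded, then $\Psi-\psi\to0$.

(c) System (1.1) has a unique nonnegative solution.

*Proof.* We use the maximum principle for (2.1) and compare derivatives at $0$.

(a) The function $e^{-\psi y}$ is a supersolution and $(1-y)^{\psi+1}$ is a subsolution.

(b) For fixed $\delta\in(0,1)$, the function
$$1-\frac{\rho y}{(1-\delta)|\gamma|}-\frac{e^{|\gamma|y}-1}{e^{|\gamma|\delta}-1}$$
is a subsolution on $[0,\delta]$ and is nonpositive at $\delta$. Since $\rho/|\gamma|=\psi+o(1)$, we get $\Psi\le\psi/(1-\delta)+o(1)$. Let $\delta\to0$.

(c) Comparison shows that $\Psi$ increases with $\rho$. For $t>1$, the function $th_{\gamma,\rho}-(t-1)h_{\gamma,0}$ is a subsolution for the parameter $t\rho$. Hence $\Psi(\gamma,t\rho)<t\Psi(\gamma,\rho)$.

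The map on $(R(x))_x$ defined by (1.1) is continuous, monotone and of square-root growth. Its iterates from $0$ therefore converge to a solution. Any solution is positive exactly at the sites with an outgoing edge. If two solutions had $t=\max R/R'>1$ over these sites, a maximizing site would satisfy $R(x)<tR'(x)$, a contradiction. ∎

For $b>0$ and $u:D\to\mathbb R$, set
$$\mathcal A_bu(v)=u(v)\big[b(1-u(v))-\lambda_v\big]+\sum_wq(v,w)(u(w)-u(v)).$$
The flow $\dot u=\mathcal A_bu$ preserves order and preserves $[0,1]^D$. Let $p^b$ be its decreasing limit from $u\equiv1$. This is the survival probability of a branching process with birth rate $b$, death rates $\lambda$ and motion $q$. Write $\theta^b=1-p^b$ and $P^b=np^b$.

We have $\mathcal A_bp^b=0$, and $p^b$ dominates every $u\in[0,1]^D$ with $\mathcal A_bu\ge0$. Conversely, if $u>0$ and $\mathcal A_bu\le0$, then $u\ge p^b$. Otherwise, at a maximizer of $t=\max p^b/u>1$, we would have $0\le\mathcal A_b(tu)<t\mathcal A_bu\le0$.

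**Lemma 6.** For $b\le b'$,
$$\lambda-b\theta^b\ge(\lambda-b)^+-Q,\qquad(\lambda-b)p^b\le Q,\tag{2.3}$$
$$0\le p^{b'}-p^b\le(b'-b+Q)/b'.\tag{2.4}$$
If $0<K<n$, $u=1-(1-K/n)\theta^b$ and $b'=b/(1-K/n)$, then
$$\mathcal A_{b'}u=-\tfrac Kn(\lambda-b\theta^b)\le-\tfrac Kn(\lambda-b)^++Qu.\tag{2.5}$$

*Proof.* The function $(1-(\lambda_v+Q)/b)^+\mathbf 1_v$ is a subsolution, which gives the first part of (2.3). The second part follows from $\mathcal A_bp^b=0$.

For (2.4), note first that $\mathcal A_{b'}p^b\ge0$. With $s=(b'-b+Q)/b'$, we also have
$$\mathcal A_{b'}(p^b+s)\le s(b\theta^b-\lambda-Q)-Qp^b\le0 .$$
The identity in (2.5) follows by substitution, and the inequality follows from (2.3) and $u\ge K/n$. ∎

Directly from the definition, for $u\in[0,1]^D$,
$$\mathcal A_{b'}u(v)\le Qu(v)\quad\Longrightarrow\quad\sum_wq(v,w)u(w)\le(\lambda_v+2Q)u(v).\tag{2.6}$$

**Lemma 7.** For an edge $x\to z$, put $\gamma=\gamma_{xz}$, $\rho=\rho_{xz}$, $P=P^{\lambda_x}(z)$ and $\rho'=\omega_x^{-1}\sum_wq(z,w)P^{\lambda_x}(w)$. Then
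$$\rho'=P(P-\gamma+o(1)),\qquad\rho'=\rho+o(1+|\gamma|),\qquad P=\psi(\gamma,\rho)+o(1).$$
Moreover, the instantaneous moves of $Y$ contain no cycle.

*Proof.* The first relation is the equation $\mathcal A_{\lambda_x}p^{\lambda_x}(z)=0$. By (2.3), $P\ge\gamma-o(1)$, so $P=\psi(\gamma,\rho')+o(1)$.

Let $\tilde R(z)=\sum_wq(z,w)P^{\lambda_z}(w)$. By (2.4), $\rho'=\tilde R(z)/\omega_x+o(1+|\gamma|)$. By (2.2), $P=\psi(\gamma,\tilde R(z)/\omega_x)+o(1)$. Summing over $z$ and using Lemma 5(a), we see that $m=\max|R-\tilde R|$ satisfies $m\le Q\sqrt{mn/\underline\lambda}+O(1)$. So $m=O(1)$, and the other two relations follow.

Suppose there is a cycle of instantaneous moves, and let $R^*$ be the largest $R(x)$ on it. On each of its edges, $\psi\to\infty$ and $\gamma=\psi-\rho/\psi=\psi-o(R^*)$. On at least one edge, $\psi\ge cR^*$. So $\sum\gamma>0$ around the cycle. But $\prod(1-\gamma/n)=1$, and the AM–GM inequality gives $\sum\gamma\le0$. ∎

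## 3. Estimates for the particle system

Let $L$ be the generator, and let $\xi$ denote the empirical measure of a configuration. The quantity $\Gamma(g,g')=L(gg')-gLg'-g'Lg$ is the sum, over all jumps, of the rate times the product of the increments of $g$ and $g'$. Fix $\beta>0$ and write
$$\langle g\rangle=\mathbb E\int_0^\infty e^{-\beta t}g(\pi_t)\,dt .$$
Since $\langle Lg\rangle=\beta\langle g\rangle-g(\pi_0)$, we have $|\langle Lg\rangle|\le1$ whenever $0\le g\le1$. Put $V_x=\xi_x\sum_v\xi_v|\lambda_v-\lambda_x|$.

**Lemma 8.** $\langle V_x\rangle\le C$ and $\langle1-\sum_x\xi_x^2\rangle\le|D|(1+2Q/\beta)\,n/\underline\lambda$.

*Proof.* Order $D$ by increasing $\lambda$. Let $I$ be an initial segment and $F=\xi(I)$. Then
$$LF\ge\sum_{v\in I,\,w\notin I}\xi_v\xi_w(\lambda_w-\lambda_v)-Q,\qquad LF^2\ge\frac{2\underline\lambda}nF(1-F)-2Q.\tag{3.1}$$
Apply $\langle\cdot\rangle$ and sum over $I$. Every pair of distinct sites is separated by some $I$. ∎

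This proves Theorem 1(i).

**Product functions.** Give each particle a weight $u_i\in[0,1]$. The weight depends on its site, and possibly on a label that is copied at replacements. Set
$$Z=\sum_iu_i,\quad f=\prod_i(1-u_i),\quad f^{(i)}=\prod_{j\ne i}(1-u_j),\quad f^*=\max_if^{(i)},\quad U=1-f .$$
The following bounds are elementary; the last two use $f^*\le e^{1-Z}$:
$$Zf\le\sum_iu_if^{(i)}\le U\le Z\le-\log f,\qquad Zf^*\le\min(1,3U),\qquad Z^2f^*\le6U .$$
Replacing $i$ by $j$ changes $U$ by $f^{(i)}(u_j-u_i)$. Hence, for every $b$,
$$LU=\sum_if^{(i)}\mathcal A_bu_i+\frac Zn\sum_i\big(\lambda_i-b(1-u_i)\big)f^{(i)}.\tag{3.2}$$
Here $\mathcal A_bu_i$ is computed with the weights that particle $i$ would have after a mutation.

Without labels we also have
$$L(\xi_xU)\ge\xi_x\sum_if^{(i)}\mathcal A_{\lambda_x}u_i-2\omega_x\xi_xZf^*-3V_x-2Q.\tag{3.3}$$
To see this, note that $|L\xi_x|\le V_x+Q$. For $b=\lambda_x$, the last term of (3.2), multiplied by $\xi_x$, is at least $-V_x$. Mutations contribute at least $-Q$ to $\Gamma(\xi_x,U)$. Replacements contribute at least
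$$-\frac{\xi_x}n\Big(\sum_i\lambda_iu_if^{(i)}+\lambda_xZf^*\Big)\ge-V_x-2\omega_x\xi_xZf^* .$$

For a set $S$ of particles, write $Z^b(S)=\sum_{i\in S}p^b(x_i)$. Write $Z^b$ when $S$ is the whole population. The next lemma says that type $x$ cannot coexist for long with a population able to outcompete it.

**Lemma 9.** If $16\le\sigma\le n/2$ and $b\le\lambda_x(1-\sigma/n)$, then
$$\langle\xi_x\min(1,Z^b)\rangle\le C\,\frac{\log\sigma}{\omega_x\sigma}.$$

*Proof.* By monotonicity we may take $b=\lambda_x(1-\sigma/n)$. Write $p=p^b$. For $0<s\le\frac12$, let $U_s$ have weights $sp$. Then
$$\mathcal A_{\lambda_x}(sp)=sp\big[(\lambda_x-b)(1-sp)+b(1-s)p\big]\ge s\omega_x\big(\sigma p/2+np^2/4\big).$$
We also have $f^*\le2f$, $f\ge e^{-2sZ^b}$ and $n\sum_ip(x_i)^2\ge(Z^b)^2$. So (3.3) and Lemma 8 give
$$\omega_x\big\langle\xi_x\,sZ^b(\sigma+Z^b)e^{-2sZ^b}\big\rangle\le C .$$
Integrate over $(0,\frac12]$ against $ds/(s+1/\sigma)$, whose total mass is at most $\log\sigma$. With $s_0=1/(2+2Z^b)$, the interval $[s_0/2,s_0]$ alone contributes at least $c\sigma\xi_xZ^b/(1+Z^b)$ inside the bracket. ∎

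## 4. A rough bound on the success of a family

Mark a set $S$ of particles. Marks are copied at replacements and kept at mutations. Define
$$W=W(S)=\mathbb E\int_0^\infty\beta e^{-\beta t}\,\frac{|S_t|}n\,dt .$$
Then $W(S)+W(S^c)=1$ and $(\beta-L)W=\beta|S|/n$.

**Lemma 10.** There are $\delta_*,C>0$ with the following property. If $b\ge\underline\lambda/2$ and at most $\delta_*n$ particles have $\lambda_i>b$, then
$$W(S)\le C\big(Z^b(S)+|S|/n\big).$$

*Proof.* Let $K=1000$. Give marked particles the weights $u$ of (2.5), and unmarked particles weight $0$. Then $U\le Z^b(S)+K|S|/n$.

Let $a$ be the fraction of particles with $\lambda_i>b$. Let $\chi=\frac1n\sum_i(\lambda_i-b)^+$, and let $\chi_S$ be the part of this sum coming from $S$. We may assume $nQ\le b$.

On $\{U<\frac12\}$ we have $Z\le\min(1,2U)$, $Z^b(S)\le Z$ and $|S|/n\le Z/K$. There, (3.2) at level $b'$, together with (2.3) and (2.5), gives
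$$LU=\frac{Z-K}n\sum_{i\in S}f^{(i)}(\lambda_i-b\theta^b(x_i))+\frac{Zf}n\sum_{i\notin S}(\lambda_i-b')\le U(Q+\chi)-\frac{K-1}2\Big(\chi_S+\frac{bU}n\Big).\tag{4.1}$$

We argue by induction on the number $m$ of sites with $\lambda_v>b$, with constants $\delta_m,C_m$ and $\delta_0=1/16$. If $m=0$, then $LU\le0$ and $U\ge|S|/n$ on $\{U<\frac12\}$. The maximum principle gives $W\le2U$.

Let $m\ge1$. Let $b_1$ be the smallest killing rate above $b$, and put $g=n(1-b/b_1)$ and $\delta=\delta_m=\delta_{m-1}/3$. The induction hypothesis at $b_1$ and (2.4) give
$$W\le C_{m-1}(2+g)\big(Z^b(S)+|S|/n\big)\qquad\text{if }a\le3\delta.\tag{4.2}$$
So we may assume that $g$ exceeds a large constant depending on $\delta$. Put
$$\zeta=1+\frac g{2n},\qquad\Phi(a)=1+16a+g\zeta^{n(a-2\delta)},\qquad\Delta=\Phi(a)-\Phi(a-1/n).$$
For $a<2\delta$ we have $\Phi(a+1/n)-\Phi(a)\le\zeta\Delta$ and $8\Phi/n\le\Delta\le\Phi/3$. For $a\le\delta$ we have $n\Delta\le17$ and $\Phi\le3$.

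Work on the region $\{U<\frac12,\ a<2\delta\}$, and weight the rate of each jump by the value of $U$ after it. By (2.6), the jumps that increase $a$ have total weighted rate at most
$$(1-a)b(naU+Z)+nQU+(b+2Q)Z\le U\big[na(1-a)b+7b\big].$$
The jumps that decrease $a$ have total weighted rate at least
$$(1-a)\sum_{i:\,\lambda_i>b}\lambda_i(U-u_i)\ge(1-a)nU(ab+\chi)-3bU-K\chi_S .$$
Here we used $u\le K/n+p^b$ and the second part of (2.3).

Now $\chi\ge abg/n=2ab(\zeta-1)$. Combining the two rate bounds with (4.1),
$$L(U\Phi)\le\Phi LU+\Delta\big(14bU-\tfrac14nU\chi+K\chi_S\big)\le U\Big[\Delta\big(14b-\tfrac18n\chi\big)-498\,\frac bn\Big].$$
This is nonpositive if $a\ge112/g$. Otherwise $a\le\delta$, so $14b\Delta\le238b/n$, and it is again nonpositive.

On leaving the region, either $U\ge\frac12$, or $2\delta\le a\le3\delta$ and $\Phi\ge g$. By (4.2), $W\le CU\Phi$ in both cases. The maximum principle extends this bound to the region. For $a\le\delta$ it gives $W\le3CU$. ∎

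## 5. The fate of one mutant

Let $x\to z$ be an edge and let $\xi_x>0$. Move one particle from $x$ to $z$, mark only this particle, and let $\phi_{xz}(\xi)=nW$.

**Proposition 11.** Under (H),
$$\big\langle\xi_x\,|\phi_{xz}-\Psi(\gamma_{xz},\rho_{xz})|\big\rangle=o\big(1+(1+R(x))\langle\xi_x\rangle\big).$$

We use the notation $\gamma,\rho,\rho',P$ of Lemma 7. We also write $\omega=\omega_x$, $r=1+R(x)$ and $\Psi=\Psi(\gamma,\rho)$. Then $P,\Psi=O(r)$ and $r=O(n)$.

### Step 1. Scales

It suffices to work along a subsequence on which $r$, $\rho$ and all $\gamma_{xv}$, $\gamma_{xv}/r$, $P^{\lambda_x}(v)$ converge in $[-\infty,\infty]$. By Lemma 5(a), there are three cases.

- **(F)** $r\to\infty$.
- **(D)** $r$ is bounded and $\gamma\to-\infty$.
- **(N)** $r$ is bounded and $(\gamma,\rho)$ has a finite limit $(\gamma_0,\rho_0)$.

In (F) and (D), Lemmas 5 and 7 give $\Psi=P+o(r)$.

Define the set of *better* sites by $B=\{v:\lim\gamma_{xv}/r>0\}$ in (F), and by $B=\{v:\gamma_{xv}\to+\infty\}$ otherwise. Choose $\sigma\to\infty$ as follows. In (F), let $\sigma/r\to0$ slowly enough. In (D) and (N), let $\sigma$ grow slowly enough. We can then ensure:

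- $\sigma=o(n)$, $\gamma_{xv}/\sigma\to\infty$ on $B$, and $\gamma_{xv}^+=o(\sigma)$ off $B$.
- $\tau_0:=\log\sigma/(\omega\sigma)=o(1/r)$. This is where the logarithm in (H) is used.
- In (F) and (D), $\sigma=o(r+\gamma^-)$.
- In (N), $\sigma=o(\omega)$, and $\sigma=o(P^{\lambda_x}(v))$ whenever $P^{\lambda_x}(v)\to\infty$.

Set $b=\lambda_x-\sigma\omega$. By (2.3) and Lemma 9,
$$P^b(v)\ge\gamma_{xv}/2\to\infty\quad(v\in B),\qquad\langle\xi(B^c)\min(1,Z^b)\rangle\le C\tau_0.\tag{5.1}$$

A marked particle is *primary* if its line has not mutated since the marking, and *secondary* otherwise. Let $y$ be the fraction of primary particles. We now define a time $\tau$, a level $b_+$, and a class of *bad* particles.

- In (F) and (D), choose $\tau_0\ll\tau\ll\min(1/r,1/\omega)$ and set $b_+=\lambda_x+1/\tau$. A particle is bad if $\lambda_i>b_+$.
- In (N), set $\tau=M/\omega$, with a constant $M\ge1$ to be chosen, and $b_+=\lambda_x+(|\gamma_0|+1)\omega$. A particle is bad if it is not primary and lies outside $B\cup\{x\}$.

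In every case, non-bad particles have $\lambda_i\le b_+$ and bad particles have $\lambda_i\ge b_+-C\omega$. Moreover,
$$\omega+b_+-\lambda_x=O(1/\tau),\qquad1/\tau=o(\sigma\omega),\qquad\tau_0\ll\tau\ll1/r .$$
Let $a$ be the fraction of bad particles and $\chi=\frac1n\sum_i(\lambda_i-b_+)^+$. Let $\chi_1$ and $\chi_2$ be the primary and secondary parts of $\chi$.

### Step 2. Control of the environment

Constants in this step may depend on $M$. Let $\dot g_t=\mathcal A_{\lambda_x}g_t$ with $g_0=p^b$, so that $p^b\le g_t\le1$. For $t\le\tau$ put
$$G_t=1-\prod_{i\notin S}\big(1-g_{\tau-t}(x_i)\big).$$
If $G_t\le\frac12$, then $Z^b(S^c)\le2G_t$. Formula (3.2) at level $\lambda_x$ and a direct calculation give
$$(\partial_t+L)G\le\chi+CG/\tau,\qquad La\le Q-(1-a)\chi+C\omega a .$$
So, for a large constant $C_0$, the function $H_t=e^{C_0(1-t/\tau)}(G_t+4a+\tau)$ satisfies
$$(\partial_t+L)H\le-(\chi+\omega H)\qquad\text{on }\{H\le1\}.\tag{5.2}$$

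Write $H_0(\xi)$ for its value at time $0$ in the marked configuration that defines $\phi_{xz}(\xi)$. We claim that
$$\langle\xi_xH_0\rangle\le C\big(\tau+\langle\xi_x\rangle/n\big).\tag{5.3}$$

Let $\tilde G_t$ and $\tilde a$ be the values of $G_t$ and $a$ at $\xi$ with no marks. Then $G_0\le\tilde G_0$ and $a\le\tilde a+1/n$. Treat $t$ as a parameter and put $j(t)=\langle\xi_x\tilde G_t\rangle$. By (3.3) and Lemma 8, $j'\ge-C-6\omega j$. By (5.1), $j(\tau)\le C\tau_0$. Hence $j(0)\le C\tau$.

Finally, $\xi_x\tilde a\le\tau V_x$ in (F) and (D), and $\xi_x\tilde a\le\xi_x(1-\xi_x)$ in (N). In case (N), the bracket of this last quantity is $O(1/\omega)$, for the following reason. Pairs $(x,v)$ with $|\lambda_v-\lambda_x|\ge\omega$ are controlled by $V_x/\omega$. For any other $v\ne x$, choose $I$ in (3.1) separating $x$ from $v$; then $LF^2\ge\omega\xi_x\xi_v-2Q$. So $\langle\xi_x\tilde a\rangle\le C\tau$ in all cases, which proves (5.3).

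### Step 3. Two barriers

Fix a small $\eta>0$. We construct functions $0\le U^-\le U^+\le1$ of the marked particles, which increase when a marked particle is added. We also find constants $c,C_1>0$ that depend on $\eta$ but not on $M$. Put $\kappa=c\sigma\omega$ in (F) and (D), and $\kappa=c\omega$ in (N). The barriers have four properties.

**(a)** When $S$ is a single primary particle, $|nU^\pm-\Psi|\le(C\eta+o(1))r$, with $C$ independent of $\eta$.

**(b)** On $\{U^-<1-\eta,\ H\le\frac12\}$,
$$LU^-\ge\kappa U^--C_1U^-(\chi+\omega H).$$

**(c)** On $\{U^+<1-\eta\}$, we have $Z^{b_+}(S)+|S|/n\le C_1U^+$. If also $H\le\frac12$, then for any fixed $A'$ and large $n$,
$$LU^++A'\,\Gamma(U^+,a)^+\le-\kappa U^++C_1U^+(\chi+\omega H).$$

**(d)** If $U^-\ge1-\eta$, then either $\prod_{i=1}^n\theta^b(x_i)\le\sqrt\eta$, or we are in case (N) and $1-y\le C\sqrt\eta$, with $C$ independent of $\eta$.

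*Weights.* Unmarked particles have weight $0$. Secondary particles have weights
$$u^-=p^b,\qquad u^+=1-(1-\sigma/n)\theta^{b_+}.$$
For $u^-$ we use the level $b$, and for $u^+$ the level $b'=b_+/(1-\sigma/n)$. Both levels are $\lambda_x+O(\sigma\omega)$. By (2.4), $nu^\pm=P^{\lambda_x}+O(\sigma)$.

In (N), primary particles have weight $u_0^\pm=0$. In (F) and (D), they have weight $u_0^\pm=\min(1,\Pi^\pm/n)$, where $\Pi^\pm=P\pm\eta r$. Two degenerate situations can arise there. If $P<2\eta r$, we take $U^-\equiv0$. If $u_0^+=1$, no primary particle is present on $\{U^+<1-\eta\}$, so no estimate for them is needed.

Otherwise $\Pi^\pm\ge\eta r$, and Lemma 7 gives, at the respective levels,
$$\frac n\omega\mathcal Au_0^\pm=\Pi^\pm(\gamma-\Pi^\pm)+\rho'+O(\sigma r)=\mp\eta r(\Pi^\pm+P-\gamma)+O(\sigma r).$$
Since $P-\gamma\ge\gamma^--o(1)$ and $\sigma=o(r+\gamma^-)$, it follows that
$$\mp n\,\mathcal Au_0^\pm\ge\tfrac12\eta r(\lambda_z-\lambda_x)^+.\tag{5.4}$$
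Compare this with the concave quadratic equations solved by $p^b(z)$ and $p^{b_+}(z)$. In (F) and (D) we obtain
$$u_0^-\le p^b(z)\le2u_0^-,\qquad p^{b_+}(z)\le u_0^+.\tag{5.5}$$
The middle inequality uses $p^b(z)\le P/n$ and $P\ge2\eta r$.

*The product parts.* Let $\hat U^\pm=1-f^\pm$ be the corresponding product functions, and let $Z$ be the relevant sum of weights. Let $L'=L$ in (F) and (D). In (N), let $L'$ be $L$ without the mutations of primary particles. Formula (3.2) holds for $L'$. We work where $f^\pm\ge\eta$ and $H\le\frac12$, so $Z\le\log(1/\eta)$.

For $\hat U^-$, the first sum in (3.2) is nonnegative. The particles in $B$ have total $p^b$-weight at most $2Z+1$. By (5.1), they form a fraction $o(1)$ of the population. In the second sum of (3.2), each of them contributes at least $-bp^b(x_i)-Q$, by (2.3). Every other particle contributes at least $\eta\sigma\omega/2$. Therefore
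$$L'\hat U^-\ge c\sigma\omega Z.\tag{5.6}$$

For $\hat U^+$, the last term of (3.2) is at most $Z(\chi-\eta\sigma\omega+2\omega Z)$. With (2.5) and (5.4), this gives
$$L'\hat U^+\le Z(\chi-c\sigma\omega)-c(r\chi_1+\sigma\chi_2).\tag{5.7}$$
Note that $\chi_1=0$ in (N).

*Cases (F) and (D).* Take $U^\pm=\hat U^\pm$. On the sets considered, $U^\pm\asymp Z$.

*Case (N).* Take $U^\pm=1-h_\pm(y)f^\pm$, where $h_\pm=h_{\gamma_0,\rho_0\pm\eta}$. By comparison $h_+\le h_-$. Since $h_\pm'<0$ on $[0,1]$, we have $U^\pm\asymp y+Z$ on the sets considered. We drop the signs on $h$ and $f$.

By (5.1) and the definition of bad particles,
$$\frac1n\sum_{i\text{ not primary}}|\lambda_i-\lambda_x|\le\chi+C\omega(H+Z).$$
Taylor's formula and (2.1) therefore give
$$L'h=\omega y(\rho_0\pm\eta)h+o(\omega y)+O\big(y(\chi+\omega H)+\omega Z\big).$$
By Lemma 7, the mutations of primary particles contribute
$$(L-L')(hf)=nyf\sum_wq(z,w)\big[h(y-\tfrac1n)(1-u^\pm(w))-h(y)\big]=-\omega y\rho_0hf+o(\omega y).$$
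Under $L'$, the factors $h$ and $f$ change together only in replacements between a primary and a secondary particle. Their cross term is $O(\omega Z+\chi Z)$. Altogether,
$$LU^\pm=hL'\hat U^\pm\mp\eta\,\omega y\,hf+o(\omega y)+O\big((y+Z)(\chi+\omega H)+\omega Z\big).\tag{5.8}$$

*The cross term with $a$, in all cases.* When a bad particle $j$ replaces a non-bad one, $U^+$ rises by at most $u_j$. When a bad particle $i$ is replaced or mutates, $U^+$ falls by at most $u_i$. Mutations of non-bad marked particles are controlled by (2.6). The exception is primary particles in (N), whose mutations contribute at most $Qy$. Hence
$$\Gamma(U^+,a)\le C\omega Z+\chi_2+u_0^+\chi_1+Qy\,\mathbf 1_{(N)},\qquad u_0^+=O(r/n).\tag{5.9}$$

Since $\sigma$, $\omega$ and $n$ tend to infinity, the negative terms of (5.7) and (5.8) absorb any fixed multiple of (5.9). The errors $O(\omega Z)$ and $o(\omega y)$ in (5.8) are absorbed in the same way, for either sign. This proves the generator inequalities in (b) and (c).

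Property (a) follows from the definitions. The first part of (c) follows from (5.5), and in (N) from $P^{b_+}(z)=O(1)$. For (d), all the lower weights are at most $p^b$. In (N), the inequality $h_-f^-\le\eta$ forces one factor to be at most $\sqrt\eta$, and $h_-(y)\ge c'(1-y)$ uniformly for small $\eta$.

### Step 4. An established family takes over

We claim that, with $C$ independent of $\eta$,
$$t\le\tau/2,\quad U^-\ge1-\eta,\quad H_t\le\eta\qquad\Longrightarrow\qquad W\ge1-C\sqrt\eta-o(1).\tag{5.10}$$

Consider the second alternative of (d). The choice of $\sigma$ in (N) and (2.4) give $P^{b_+}\le C(P^b+1)$. Lemma 10 at level $b_+$ then yields
$$W(S^c)\le C\big(Z^b(S^c)+1-y\big)\le C\sqrt\eta .$$

In the first alternative, restart the process from the current configuration. Let $U^b=1-\prod_{i=1}^n\theta^b(x_i)$. By (3.2) and (2.3), $LU^b\ge-Q$. By (5.1) and $\tau_0\ll\tau$, there is a deterministic $s\le\tau/2$ at which $\mathbb E[\pi_s(B^c)U^b(\pi_s)]=o(1)$. Hence
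$$\mathbb E\,\pi_s(B^c)\le\sqrt\eta+o(1).$$

By (5.2), $H_{t+s}\le\sqrt\eta$ with probability at least $1-\sqrt\eta$. On that event $Z^b(S^c)\le2\sqrt\eta$. By (5.1), we then also have $|S^c|/n\le\pi_s(B^c)+2\sqrt\eta$.

The sites with $\lambda_v>b$ are exactly those of $B^c$. So Lemma 10 at level $b$ gives $W(S^c)\le C(\sqrt\eta+\pi_s(B^c))$ at that time; this bound is trivial if $\pi_s(B^c)>\delta_*$. Finally, the Markov property gives $W\ge e^{-\beta s}\,\mathbb EW(S_s)$, and (5.10) follows.

### Step 5. Optional stopping

By (c) and Lemma 10, $W\le C_2U^+$ on $\{U^+<1-\eta,\ a\le\delta_*\}$, with $C_2$ independent of $M$. We choose three constants in order.

1. Arrange that $e^{\kappa\tau/2}\ge C_2+2/\eta$. In (N) this fixes $M$. In (F) and (D) it holds for large $n$.
2. Let $\delta=\min(\eta,\delta_*,1/(4C_1))$.
3. Take $A\ge4C_1/\eta$ such that $A\delta\ge C_2+2/\eta$.

Put
$$\tilde U=\min(e^{\kappa t}U^+,1-\eta),\qquad\Sigma=\tilde U(1+AH).$$
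A jump that changes both $U^+$ and $G$ moves them in opposite directions. Hence $\Gamma(U^+,H)\le4e^{C_0}\Gamma(U^+,a)^+$. Apply (c) and (5.2) to whichever term attains the minimum in $\tilde U$. This gives
$$(\partial_t+L)\Sigma\le-\tfrac A2\,\tilde U(\chi+\omega H)\qquad\text{on }\{H<\delta\}.\tag{5.11}$$
Now start from a single primary particle, with $H_0<\delta$.

*Upper bound.* Stop when $\tilde U=1-\eta$, or $H\ge\delta$, or $t=\tau/2$. At that time $a\le\delta_*$, and our choices give $W\le\Sigma/(1-\eta)$ in all three cases. Before that time, $|S|/n\le C_1\Sigma$. By (5.11),
$$W\le\Big(\frac1{1-\eta}+\beta C_1\tau\Big)U^+(1+AH_0).$$

*Lower bound.* Stop when $U^-\ge1-\eta$, or $H\ge\delta$, or $t=\tau/2$. Since $U^-\le2\tilde U$, (b) and (5.11) show that $e^{-\kappa t}U^--\eta\Sigma$ is a submartingale until then. Its final value is at most $1$, and is nonpositive if $H\ge\delta$ or $t=\tau/2$. So the hypotheses of (5.10) are reached with probability at least $U^--\eta U^+(1+AH_0)$. Hence
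$$W\ge\big(1-C\sqrt\eta-o(1)\big)\big(U^--\eta U^+(1+AH_0)\big).$$

With (a), the two bounds give
$$|\phi_{xz}-\Psi|\le\big(C\sqrt\eta+C_\eta H_0+o(1)\big)r\qquad\text{if }H_0<\delta.\tag{5.12}$$

### Step 6. Averaging

For arbitrary $\xi$, apply Lemma 10 at the level $\lambda_x+2\delta_*^{-1}\sum_v\xi_v|\lambda_v-\lambda_x|$. Its hypothesis holds by Markov's inequality. With (2.4), it gives
$$\xi_x\phi_{xz}\le C(r\xi_x+V_x/\omega).$$
Use this bound where $H_0\ge\delta$, and (5.12) elsewhere. We get
$$\langle\xi_x|\phi_{xz}-\Psi|\rangle\le(C\sqrt\eta+o(1))\,r\langle\xi_x\rangle+C_\eta\,r\langle\xi_xH_0\rangle+C\langle V_x\rangle/\omega .$$
By (5.3), Lemma 8 and $r\tau\to0$, the last two terms are $o(1+r\langle\xi_x\rangle)$. Letting $\eta\to0$ proves Proposition 11. ∎

## 6. Proof of Theorem 1(ii)

**Flux balance.** Sample a uniform particle at an independent exponential time of rate $\beta$, and trace its ancestral line back to the initial configuration $\xi^0$.

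The line starts with law $\mu_{\xi^0}$, where $\mu_\xi(x)=W(\{i:x_i=x\})$. It ends with law $\beta m$, where $m_x=\langle\xi_x\rangle$. It changes site only by mutation. By the Markov property and the lack of memory of the exponential time, its expected number of steps from $x$ to $z$ is $J(x,z)=q(x,z)\langle\xi_x\phi_{xz}\rangle$. Hence
$$\beta m_z-\mu_{\xi^0}(z)=\sum_x\big(J(x,z)-J(z,x)\big).$$

Put $\nu_x=(\beta+R(x))m_x$ and $\mathsf P(x,z)=\lim R(x,z)/(\beta+R(x))$. Proposition 11 turns the balance equation into
$$\nu(I-\mathsf P)=\mu_{\xi^0}+o(1+|\nu|).$$
The matrix $\mathsf P$ is substochastic, strictly so at slow sites. By Lemma 7, a slow site is accessible from every site. So $I-\mathsf P$ is invertible, $\nu$ is bounded, and uniformly in $\xi^0$,
$$\langle\xi_z\rangle=\frac{[\mu_{\xi^0}(I-\mathsf P)^{-1}]_z}{\beta+\lim R(z)}+o(1)=\int_0^\infty e^{-\beta t}\,\mathbb P_{\mu_{\xi^0}}(Y_t=z)\,dt+o(1).\tag{6.1}$$

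**Several times.** Call a uniformly bounded sequence of functions $g$ *negligible* if $\sup_{\xi^0}\langle|g|\rangle\to0$ for every $\beta$. By Lemma 8, $\xi(\varphi)\xi(\varphi')-\xi(\varphi\varphi')$ is negligible for all $\varphi,\varphi':D\to\mathbb R$.

The difference $\mu_\xi-\xi$ is also negligible. Indeed, with $b=\lambda_x(1-16/n)$, Lemma 10 at level $\lambda_x$ and (2.4) give
$$1-\mu_\xi(x)\le C\big(\min(1,Z^b)+1-\xi_x\big).$$
Moreover, $\|\mu_\xi-\xi\|_1\le2\sum_x\xi_x(1-\mu_\xi(x))$. Lemmas 8 and 9 now apply.

For $\varphi_j\ge0$ and $\beta_j>0$, define
$$\mathcal L(\xi)=\int_{\mathbb R_+^k}e^{-\sum\beta_js_j}\,\mathbb E_\xi\prod_{j=1}^k\pi_{s_1+\dots+s_j}(\varphi_j)\,ds .$$
Let $l(x)$ be the same quantity for $\delta_Y$ started from $x$. The Markov property, (6.1) and the two negligibility statements give, by induction on $k$,
$$\mathcal L(\xi)=\mu_\xi(l)+o(1)\quad\text{uniformly in }\xi,$$
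where $\mu$ is defined with $\beta_1$. In particular, $\mathcal L(\delta_{x_0})\to l(x_0)$.

For general initial conditions, pass to a subsequence on which the ordering of $D$ is fixed. By (3.1), each function $\mathbb EF(\pi_t)+Qt$ is nondecreasing. Helly's theorem gives a further subsequence along which $\nu_0=\lim_{t\downarrow0}\lim_n\mathbb E\pi_t$ exists. We have $|\mathbb E\mathcal L(\pi_0)-\mathbb E\mathcal L(\pi_s)|\le Cs$, and $\mathcal L(\xi)-\xi(l)$ is negligible. Average over $s\in[0,\varepsilon]$, then let $n\to\infty$ and $\varepsilon\to0$. This gives $\mathbb E\mathcal L(\pi_0)\to\nu_0(l)$.

**Fixed times and paths.** By the continuity theorem for Laplace transforms, the joint moments of $\pi$ converge to those of $\delta_Y$ vaguely in the time variables. We may again assume that the ordering of $D$ is fixed.

Write $F_t=\pi_t(I)$ for an initial segment $I$. By (3.1), $\mathbb EF_t^2+2Qt$ is nondecreasing. By Lemma 8, it converges vaguely to the continuous function $\mathbb P(Y_t\in I)+2Qt$. It therefore converges locally uniformly on $(0,\infty)$. Since $F_t+Qt$ is a submartingale,
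$$\mathbb E(F_t-F_s)^2\le\mathbb EF_t^2-\mathbb EF_s^2+2Q(t-s)\qquad(s<t).$$
Thus $t\mapsto\pi_t$ is asymptotically equicontinuous in $L^2(\mathbb P)$ on compact subsets of $(0,\infty)$.

Consequently all joint moments converge at fixed positive times, and so do the finite-dimensional distributions. The same equicontinuity allows us to approximate paths in $L^1([0,T])$ by step functions on a fixed fine grid. This gives convergence of paths. ∎

## 7. Proofs of the consequences

**Proof of Corollary 2.** If $D$ is finite, then $R$ is bounded. So (H) holds and $\rho_{xz}\to0$. Since $\gamma_{xz}\to s(x)-s(z)$, Theorem 1 applies.

Let $D$ be countable, and take a finite set $D_0\ni x_0$. Define a truncated system $\pi'$ by sending all mutations out of $D_0$ to one extra site $\partial$, with $s_n(\partial)=0$ and no outgoing edge. By the finite case, $\pi'\Rightarrow\delta_{Y'}$. The chains $Y$ and $Y'$ can be coupled to agree until one of them leaves $D_0$. Their rates are comparable to $q$, so the probability that this happens before time $T$ tends to $0$ as $D_0\uparrow D$.

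Take $s^*>\sup|s_n|$ and put $\lambda^\pm=\Lambda(1\pm s^*/n)$. Couple $\pi$ and $\pi'$ using two clocks for each ordered pair $(i,j)$. The first has rate $\lambda^-/n$ and always causes a replacement. The second has rate $(\lambda^+-\lambda^-)/n$ and causes one with a probability depending on the site of $i$.

Declare a particle *tainted* when it mutates out of $D_0$. At the first clock, $i$ takes the status of $j$. At the second, $i$ becomes tainted if $j$ is tainted, and otherwise keeps its status. Untainted particles agree in the two systems.

Apart from mutations, the number $k$ of tainted particles rises at rate $\lambda^+k(n-k)/n$ and falls at rate $\lambda^-k(n-k)/n$. With $\alpha=\lambda^-/\lambda^+$, the function $(1-\alpha^k)/(1-\alpha^n)$ is harmonic for these moves. It dominates $k/n$ and has increments at most $C/n$. Hence, for $t\le T$,
$$\mathbb E\frac{k_t}n\le C\int_0^T\sum_{x\in D_0}\mathbb E\pi'_u(x)\,q(x,D\setminus D_0)\,du\le C'\,\mathbb P(Y'_T=\partial)+o(1).$$
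The constants do not depend on $D_0$. Let $n\to\infty$ and then $D_0\uparrow D$. ∎

**Proof of Corollary 3.** Since $R=O(n)$, we have $\rho_{xz}=o(n)$. Lemma 5 then gives the following.

- On ascending edges, $R(x,z)\to0$.
- On descending edges, $R(x,z)\sim nq(x,z)(1-\ell(z)/\ell(x))$.
- On flat edges, $R(x,z)=q(x,z)\sqrt{nR(z)/(\Lambda\ell(x))}+O(1)$.

Note that $\vartheta_k^2=\vartheta_{k-1}n/\Lambda$ and $\vartheta_{k+1}=o(\vartheta_k)$. A flat edge lowers $d$ by at most one. By induction on $k$, $R(x)=O(1+\vartheta_k)$ whenever $d(x)\ge k$. A second induction gives
$$R(x)=(c(x)+o(1))\,\vartheta_{d(x)}+O(1)\qquad(d(x)<\infty),$$
with each edge contributing its own term of $c(x)$.

The set $\{d=\infty\}$ is closed under flat edges and has no descending edge, so $R$ is bounded on it. Thus, on a flat edge, $\rho_{xz}\to0$ if $d(z)=\infty$. Otherwise
$$\rho_{xz}=(c(z)/\ell(x)+o(1))\,\vartheta_{d(z)+1}^2+o(1).$$
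All three assertions follow. ∎

**Proof of Proposition 4.** Let $k_v$ be the number of particles at $v$. Put $N=n-k_0$ and $t_0=\log n/(8\Lambda)$. Since $0\le LN\le2n+4\Lambda N$, we have $\mathbb EN_{t_0}\le2nt_0\sqrt n=o(n)$. By Doob's inequality, $k_0\ge n/2$ throughout $[0,t_0]$ with probability $1-o(1)$.

Replacements raise $k_2$ at least twice as fast as they lower it. So $f=(2/3)^{k_2}$ satisfies $Lf\le-k_0f/3$. For $t\ge t_0$, it follows that
$$\mathbb P(k_2(t)=0)\le\mathbb Ef_{t_0}\le e^{-nt_0/6}+o(1)=e^{-1/(48c)}+o(1).$$

Finally, apply Lemma 9 at sites $0$ and $1$, with $\beta=1$, $b=3\Lambda/2$ and $\sigma=n/4$. Since $p^b(2)=1/3$, it gives $\langle(1-\xi_2)\mathbf 1_{k_2\ge1}\rangle\to0$. Together these bounds prove the claim. ∎
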